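\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Second kind periods of $(n,s)$-curves]{Theta-constant formulae for the second kind periods of all $(n,s)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the second kind periods of an arbitrary $(n,s)$-curve in closed form through its first kind periods, theta-constants and the coefficients of its equation, in an explicit polynomial co-homology basis. We also determine the range of Klein's formula, which averages over even characteristics. Outside the hyperelliptic case it is free of poles on non-singular curves exactly for $(n,s)=(3,4),(3,5),(3,7),(3,8),(4,5)$, and its correction term is polynomial exactly for the first three pairs. For all cyclic $(n,s)$-curves we obtain an explicit formula of Klein's type. Its hyperelliptic case proves a conjecture of Buchstaber, Enolski and Leykin.
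\end{abstract}

\maketitle

\section{Introduction}

The multi-variable $\sigma$-function of a curve is a $\theta$-function multiplied by the exponential of a quadratic form. The matrix $\varkappa$ of this form carries the periods of the second kind. The $\sigma$-series has polynomial coefficients when the second kind differentials are chosen to depend polynomially on the parameters of the curve \cite{nak10}. One therefore wants $\theta$-constant expressions for $\varkappa$ which refer to such a co-homology basis.

Klein expressed $\varkappa$ as a mean over even characteristics, for hyperelliptic curves and in genus three \cite{kle88,kle90}. Korotkin and Shramchenko \cite{ks12} took this mean as the definition of $\varkappa$ on an arbitrary Riemann surface, with no reference to an equation. Eilbeck, Eilers and Enolski \cite{eee13} posed the problem for $(n,s)$-curves with a polynomial basis and solved it in genus two. They compared projective connections, which determines $\varkappa$ modulo the quadrics containing the canonical curve. They also observed that individual cases can be treated once the $\sigma$-series has been computed. Eilers \cite{eil16} considered hyperelliptic curves and found the polynomial correction to Klein's mean in low genera. Buchstaber, Enolski and Leykin \cite{bel18} gave this correction for all hyperelliptic curves. Their derivation rests on a conjectural formula for the $\wp$-values at even half-periods, checked symbolically for $g\le5$.

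Here we solve the problem for all $(n,s)$-curves (Theorem \ref{main}). The solution uses a single $\theta$-function, the one whose characteristic is the vector of Riemann constants, and its derivatives two orders beyond the first non-vanishing ones. The first non-vanishing derivatives themselves were studied in \cite{nak16,ber19}. We then show that the departure from Klein's mean is necessary. That mean belongs to a polynomial basis only for hyperelliptic curves and three other families, one of which has genus six (Theorem \ref{klein}). We take the first kind periods as given throughout.

The paper is organized as follows. Section 2 introduces the co-homology basis and proves the general formula. Section 3 is concerned with means over characteristics. There we treat cyclic curves, prove the conjecture of \cite{bel18} and the classification, and compute the Klein basis of the $(3,5)$-curve.

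\section{Modular representation of second kind periods}

\subsection{\underline{Problems and methods}}
For the cubic $y^2=4x^3-g_2x-g_3$ the Weierstrass relation has an even and an odd form,
\begin{equation}\label{weier}
\eta=-\frac1{12\omega}\sum_{k=2}^4\frac{\vartheta_k''(0)}{\vartheta_k(0)},\qquad
\eta=-\frac1{12\omega}\frac{\vartheta_1'''(0)}{\vartheta_1'(0)}.
\end{equation}
We consider the following {\bf Problem I} of \cite{eee13}:

{\it Express the second kind periods of an $(n,s)$-curve through the first kind periods, $\theta$-constants and the coefficients of the curve.}

We generalize the odd form of \eqref{weier}. To do so we express the whole fundamental bi-differential through $\theta$-derivatives at a singular half-period and compare the result with its algebraic representation.

\subsection{\underline{Definitions and main theorem}}
Let $2\le n<s$ be coprime and let
\begin{equation}\label{curve}
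F(x,y)=\sum_{a,b}\lambda_{a,b}x^ay^b=y^n-x^s+\sum_{na+sb<ns}\lambda_{a,b}x^ay^b .
\end{equation}
The free coefficients form a vector $\lambda\in\CC^M$. Let $\cB\subset\CC^M$ be the set on which the affine curve $\cC_0=\{F=0\}$ is non-singular. Then $\cC=\cC_0\cup\{\infty\}$ has genus $g=(n-1)(s-1)/2$. At $\infty$ we use the local coordinate $\xi$ with $x=\xi^{-n}$, $y=\xi^{-s}(1+O(\xi))$.

The monomials $x^ay^b$ with $b<n$ are called \emph{reduced}. They form a basis of the regular functions on $\cC_0$ and have distinct pole orders $na+sb$. List them by increasing pole order as $\phi_1=1,\phi_2=x,\ldots$. The differentials
\[
\dd u_i=\phi_i\,\frac{\dd x}{F_y},\qquad i=1,\ldots,g,
\]
are a basis of holomorphic differentials, and $\dd u_1$ has divisor $(2g-2)\infty$. Let $2\omega,2\omega'$ be their $\mathfrak a$- and $\mathfrak b$-periods, and put $\tau=\omega^{-1}\omega'$, $\dd v=(2\omega)^{-1}\dd u$.

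Write $P=(x,y)$, $Q=(z,w)$. A symmetric bi-differential is \emph{fundamental} if its only singularity is a double pole on the diagonal with leading coefficient one. We denote by $\Omega$ the one with zero $\mathfrak a$-periods. To a polynomial $\mathcal N(P,Q)$ we attach the bi-differential
\[
\Omega_{\mathcal N}=\frac{\mathcal N(P,Q)}{(x-z)^2}\frac{\dd x}{F_y(P)}\frac{\dd z}{F_y(Q)}
\]
and a $g\times g$ matrix $\{\mathcal N\}$. To define the latter, write $\mathcal N$ in reduced monomials and, for $\phi_i=x^ay^b$, $\phi_j=x^{a'}y^{b'}$, put
\begin{equation}\label{bracket}
\{\mathcal N\}_{i,j}=\sum_{k=1}^{a+1}k\cdot\bigl(\text{coefficient of }x^{a+1-k}y^bz^{a'+1+k}w^{b'}\text{ in }\mathcal N\bigr).
\end{equation}
Since $(x-z)^{-2}=\sum_{k\ge1}kx^{k-1}z^{-k-1}$, for a constant matrix $Y$ we have
\begin{equation}\label{extract}
\Omega_{\mathcal N}=\dd u(P)^T\,Y\,\dd u(Q)\quad\Longrightarrow\quad Y=\{\mathcal N\}.
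\end{equation}

For $\mu,\nu\ge0$ with integer sum, let $\langle\mu,\nu\rangle$ be $x^\mu z^\nu$ if $\mu$ is an integer. Between consecutive integers define it by linear interpolation, keeping $\mu+\nu$ fixed. For instance $\langle\frac12,\frac12\rangle=\frac12(x+z)$. The \emph{polar} of $F$ is
\begin{align}\begin{split}\label{polar}
\cF={}&\sum\min(b,b')\,\lambda_{a,b}\lambda_{a',b'}\,x^ay^{b-1}z^{a'}w^{b'-1}\\
&-\sum_{b'<t<b}(b-b')\,\lambda_{a,b}\lambda_{a',b'}\,\langle\mu,a+a'-\mu\rangle\,y^{t-1}w^{b+b'-t-1}.
\end{split}\end{align}
Both sums run over all $(a,b),(a',b')$, the index $t$ is an integer, and $(\mu,t)$ is the point at height $t$ of the segment joining $(a,b)$ to $(a',b')$.

\begin{lemma}\label{lpolar}
The bi-differential $\Omega_\cF$ is fundamental.
\end{lemma}

For $F=y^2-f(x)$ this is the bi-differential of Klein and Baker used in \cite{bel18}. Closed formulae of the same nature were found by Suzuki \cite{suz17} and Eynard \cite{eyn18}. As usual \cite{nak10}, the second kind differentials $\dd r_i$ are defined by
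\[
\Omega_\cF=\dd_Q\Bigl(\frac{F(z,y)}{(x-z)(y-w)}\Bigr)\frac{\dd x}{F_y(P)}+\dd u(P)^T\dd r(Q).
\]
We call $(\dd u,\dd r)$ the \emph{Baker basis}. If $-2\eta,-2\eta'$ are the periods of $\dd r$, then
\begin{equation}\label{kappa}
\Omega=\Omega_\cF+2\,\dd u(P)^T\varkappa\,\dd u(Q),\qquad
\eta=2\varkappa\omega,\qquad \eta'=2\varkappa\omega'-\imath\pi(2\omega^T)^{-1},
\end{equation}
with a symmetric matrix $\varkappa$. Replacing $\Omega_\cF$ by any other fundamental bi-differential polynomial in $\lambda$ only adds a polynomial matrix to $\varkappa$.

Let $[K_\infty]$ be the half-integer characteristic of the vector of Riemann constants with base point $\infty$. It corresponds to the spin bundle $\mathcal O((g-1)\infty)$. Put
\[
\Theta(u)=\theta[K_\infty]((2\omega)^{-1}u),\qquad
\sigma(u)=\mathrm{const}\cdot\mathrm e^{u^T\varkappa u}\Theta(u),\qquad
\wp_{i,j}=-\partial_i\partial_j\ln\sigma,
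\]
where $\partial_i=\partial/\partial u_i$. We also write $\partial_{[\phi_i]}$ for $\partial_i$.

Let $\phi_1,\ldots,\phi_\rho$ be the reduced monomials of pole order at most $g-1$. Their pairwise products are again reduced and lie among $\phi_1,\ldots,\phi_g$. We have $\rho\ge2$ except in the classical cases $(2,3),(2,5),(3,4)$, for which see Example \ref{rho1}. Set
\[
\partial_*=\prod_{k=3}^\rho\partial_{[\phi_k^2]},\qquad D_P=\sum_{i=1}^g\phi_i(P)\,\partial_i .
\]

\begin{theorem}\label{main}
Let $\rho\ge2$ and $\lambda\in\cB$. Then $C=\partial_{[1]}\partial_{[x^2]}\partial_*\Theta(0)$ is not zero, and in the Baker basis
\begin{equation}\label{mainformula}
\varkappa=\frac14\bigl\{F_y(P)F_y(Q)-2\cF\bigr\}-\frac1{8C}\bigl\{D_P^2D_Q^2\,\partial_*\Theta(0)\bigr\}.
\end{equation}
\end{theorem}

The first term is a polynomial of degree at most two in $\lambda$. The second is a linear combination of quotients of $\theta$-derivatives of orders $\rho+2$ and $\rho$, with coefficients in $\frac18\mathbb Z[\lambda]$. For $n\le3$ these coefficients are numbers, because all products $\phi_i\phi_j$ with $i,j\le g$ are then reduced.

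\subsection{\underline{The polar}}
\begin{proof}[Proof of Lemma \ref{lpolar}]
As in \cite{eyn18}, we start from the product $F(x,w)F(z,y)$. Put
\[
G=\frac{F(x,y)F(z,w)-F(x,w)F(z,y)}{(y-w)^2}+\frac{F(x,y)F_y(z,w)-F_y(x,y)F(z,w)}{y-w}.
\]
Write $F=\sum_b\lambda_b(x)y^b$. Carrying out the divisions, we obtain the symmetric polynomial
\begin{align*}
G={}&\sum_{b,b'}\min(b,b')\lambda_b(x)\lambda_{b'}(z)y^{b-1}w^{b'-1}\\
&-\sum_{b'<t<b}\bigl[(t-b')\lambda_b(x)\lambda_{b'}(z)+(b-t)\lambda_{b'}(x)\lambda_b(z)\bigr]y^{t-1}w^{b+b'-t-1}.
\end{align*}
On $\cC_0\times\cC_0$ it equals $-F(x,w)F(z,y)/(y-w)^2$. It is therefore divisible by $(x-z)^2$ where $y\ne w$, and it equals $F_y^2$ on the diagonal. Thus $\Omega_G$ has the required singularities on $\cC_0\times\cC_0$.

The class of a form $\sum c_ix^iz^{k-i}$ modulo $(x-z)^2$ is determined by $\sum c_i$ and $\sum ic_i$. Hence
\[
(t-b')x^az^{a'}+(b-t)x^{a'}z^a\equiv(b-b')\langle\mu,a+a'-\mu\rangle,
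\]
and $\cF\equiv G$ modulo $(x-z)^2$. So $\Omega_\cF$ has the same singularities there.

At $P=\infty$ it suffices that every monomial of $\cF$ have pole order at most $2g-2+2n=ns-s+n-1$ in $P$. In the first sum of \eqref{polar} the order is at most $ns-s$. In the second it is less than $n(\mu+1)+s(t-1)\le ns-s+n$, since $n\mu+st\le ns$ by convexity. Finally, $\cF$ is symmetric, which settles $Q=\infty$.
\end{proof}

\subsection{\underline{The fundamental bi-differential and singular half-periods}}
In this subsection the curve is an arbitrary compact Riemann surface.

\begin{proposition}\label{singular}
Let $[\delta]$ be a half-integer characteristic whose spin bundle has a basis of holomorphic sections $\psi_1,\ldots,\psi_\rho$, $\rho\ge2$. For points $R_1,\ldots,R_\rho$ with local coordinates $t_1,\ldots,t_\rho$ put
\[
W=\det\Bigl(\frac{\psi_i(R_j)}{\sqrt{\dd t_j}}\Bigr),\qquad
\nabla_j=\sum_{k=1}^g\frac{\dd v_k(R_j)}{\dd t_j}\frac{\partial}{\partial v_k}.
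\]
There is a constant $c\ne0$ such that
\begin{align}
\nabla_1\cdots\nabla_\rho\,\theta[\delta](0)&=c\,W^2,\label{low}\\
\nabla_1^2\nabla_2^2\nabla_3\cdots\nabla_\rho\,\theta[\delta](0)&=c\Bigl(2WW_{t_1t_2}-2W_{t_1}W_{t_2}-4W^2\,\frac{\Omega(R_1,R_2)}{\dd t_1\dd t_2}\Bigr).\label{high}
\end{align}
\end{proposition}

\begin{proof}
Let $E$ be the prime form. We use the degenerate form of Fay's addition formula (cf.\ \cite[Ch.~II]{fay73}),
\begin{align}\begin{split}\label{fay}
\theta[\delta]\Bigl(\sum_{i=1}^\rho\int_{Q_i}^{P_i}\dd v\Bigr)={}&c\,\det\psi_i(P_j)\,\det\psi_i(Q_j)\\
&\times\prod_iE(P_i,Q_i)\prod_{i<j}\frac{E(P_i,Q_j)E(Q_i,P_j)}{E(P_i,P_j)E(Q_i,Q_j)} .
\end{split}\end{align}
Let us recall why it holds. The left side vanishes when $P_i=Q_j$, because some section of the spin bundle vanishes at the other $\rho-1$ points $Q_k$. Its quotient by the two products is therefore a holomorphic section of the spin bundle in each variable. This quotient is skew-symmetric in the $P_i$ and in the $Q_i$, so it is a constant multiple of the product of determinants.

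Let $P_i,Q_i$ have coordinates $t_i+h_i/2$, $t_i-h_i/2$ near distinct points $R_i$. Then
\[
\int_{Q_i}^{P_i}\dd v=h_i\frac{\dd v(R_i)}{\dd t_i}+O(h_i^3),\qquad E(P_i,Q_i)=h_i+O(h_i^3),
\]
up to a sign of $E$ which we absorb in $c$. Since $\Omega=\dd_P\dd_Q\ln E$, the factor with indices $i<j$ in \eqref{fay} equals $\exp(-\int_{Q_i}^{P_i}\int_{Q_j}^{P_j}\Omega)$. The coefficient of $h_1h_2$ in $W(t+h/2)W(t-h/2)$ is $\frac12(WW_{t_1t_2}-W_{t_1}W_{t_2})$.

Comparing the coefficients of $h_1\cdots h_\rho$ in \eqref{fay} gives \eqref{low}. Comparing those of $h_1^2h_2^2h_3\cdots h_\rho$ and multiplying by four gives \eqref{high}. By Riemann's singularity theorem $\theta[\delta]$ vanishes at the origin to order exactly $\rho$. The vectors $\dd v(R)/\dd t$ span $\CC^g$, so \eqref{low} implies $c\ne0$.
\end{proof}

\subsection{\underline{Modular representation of the $\varkappa$ matrix}}
\begin{proof}[Proof of Theorem \ref{main}]
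Apply Proposition \ref{singular} to $[K_\infty]$ with $\psi_i=\phi_i\sqrt{\dd u_1}$. At each point of $\cC_0$ take a coordinate $t$ with $\dd t=\dd u_1$. Then $W=\det\phi_i(R_j)$, and $\nabla_j$ acts on $\Theta$ as $D_{R_j}$.

Suppose $\rho\ge3$. As functions of $R_\rho$, both sides of \eqref{low} and \eqref{high} are linear combinations of $\phi_1,\ldots,\phi_g$. For $i,j\le\rho$ we have $\phi_i\phi_j=\phi_\rho^2$ only if $i=j=\rho$. Taking the coefficient of $\phi_\rho^2$ therefore replaces $D_{R_\rho}$ by $\partial_{[\phi_\rho^2]}$ and $W$ by its leading minor of order $\rho-1$. We repeat this until only $R_1=P$ and $R_2=Q$ remain. Then $W$ has become $z-x$, and $\dd x/\dd t=F_y$, so that
\begin{align*}
D_PD_Q\,\partial_*\Theta(0)&=c\,(x-z)^2,\\
D_P^2D_Q^2\,\partial_*\Theta(0)&=c\Bigl(2F_y(P)F_y(Q)-4(x-z)^2\frac{\Omega(P,Q)}{\dd u_1(P)\dd u_1(Q)}\Bigr).
\end{align*}
The coefficient of $z^2$ in the first identity gives $C=c\ne0$. The second becomes
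\begin{equation}\label{bergman}
\Omega(P,Q)=\Bigl(\frac12-\frac{D_P^2D_Q^2\,\partial_*\Theta(0)}{4C\,F_y(P)F_y(Q)}\Bigr)\frac{\dd x\,\dd z}{(x-z)^2}.
\end{equation}
Subtracting $\Omega_\cF$ and using \eqref{kappa} and \eqref{extract}, we obtain \eqref{mainformula}.
\end{proof}

In the examples, subscripts of $\Theta$ denote derivatives at $u=0$.

\begin{example}\label{exhyp}\rm
Let $F=y^2-f(x)$. The part of $\cF$ free of $y,w$ contains only monomials $x^kz^l$ with $|k-l|\le1$. Hence $\{\cF\}_{i,j}=0$ for $i\le j$, and the polynomial term of \eqref{mainformula} disappears from these entries. For $g=3$, for instance,
\[
\varkappa_{1,1}=-\frac{2\Theta_{1113}+\Theta_{1122}}{8\,\Theta_{13}}.
\]
\end{example}

\begin{example}\label{ex35}\rm
For the $(3,5)$-curve $y^3+p(x)y+q(x)=0$ we have $\rho=2$ and $(\phi_1,\ldots,\phi_4)=(1,x,y,x^2)$. One finds $\varkappa_{3,3}=-\Theta_{1334}/(2\Theta_{14})$.
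\end{example}

\begin{example}\label{rho1}\rm
In the three cases with $\rho=1$, the terms of order $h^3$ in \eqref{fay} give
\[
\sum_{i,j}\varkappa_{i,j}\phi_i(P)\phi_j(P)=-\frac{D_P^3\Theta(0)}{6\,\Theta_1}
-\frac12\lim_{t'\to t}\Bigl(\frac{\Omega_\cF}{\dd t\,\dd t'}-\frac1{(t-t')^2}\Bigr),\qquad \dd t=\dd u_1 .
\]
This is the comparison of projective connections made in \cite{eee13}. In these cases it determines $\varkappa$, since the $\phi_i\phi_j$ with $i\le j$ are distinct reduced monomials. For $g=1$ it is the odd form of \eqref{weier}.
\end{example}

\section{Klein's formula and the Klein co-homology basis}

\subsection{\underline{Problems and methods}}
For a characteristic with $\theta[\varepsilon](0)\ne0$ put
\[
H_\varepsilon=\Bigl(\partial_i\partial_j\ln\theta[\varepsilon]((2\omega)^{-1}u)\big|_{u=0}\Bigr)_{i,j=1,\ldots,g}.
\]
Let $\cE$ be the set of even half-integer characteristics whose $\theta$-constants do not vanish identically in $\lambda$, and let $N=|\cE|$. This set is non-empty and is preserved by monodromy. The analogue of the even form of \eqref{weier} is \emph{Klein's formula}
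\begin{equation}\label{kleinformula}
\varkappa=\Lambda(\lambda)-\frac1{2N}\sum_{\varepsilon\in\cE}H_\varepsilon .
\end{equation}
It defines a meromorphic matrix $\Lambda$ on $\cB$, which is single-valued by Proposition \ref{trace} below. In the \emph{Klein basis} $(\dd u,\dd r+2\Lambda\,\dd u)$ the matrix $\varkappa$ is given by the mean alone. This leads to {\bf Problem II}:

{\it For which $(n,s)$ does the Klein basis depend polynomially on the curve?}

\begin{theorem}\label{klein}
{\rm 1.} The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is holomorphic on $\cB$;
\item[(b)] the $\theta$-constants with $\varepsilon\in\cE$ have no zeros on $\cB$;
\item[(c)] $n=2$, or $(n,s)$ is one of $(3,4),(3,5),(3,7),(3,8),(4,5)$.
\end{enumerate}

{\rm 2.} $\Lambda$ is polynomial if and only if $n=2$ or $(n,s)$ is one of $(3,4),(3,5),(3,7)$.
\end{theorem}

The five pairs in (c) correspond to the singularities $E_6,E_8,E_{12},E_{14},W_{12}$. The proof occupies Sections \ref{shalf}--\ref{spoly}. It uses the classical description of line bundles by matrix polynomials, and of spin bundles by symmetric ones \cite{bea90,bea00}, which we first adapt to the point $\infty$.

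\subsection{\underline{$\wp$-values and matrix polynomials}}
A \emph{type} is a sequence of integers $d=(d_1<\cdots<d_n)$, distinct modulo $n$, with sum $n(n+1)/2$. Put $d^0=(1,\ldots,n)$. Let $\mathcal M_d$ be the set of $n\times n$ matrices $A(x)$ over $\CC[x]$ such that
\[
n\deg A_{i,j}\le s+d_i-d_j,
\]
with $A_{i,j}$ monic of degree $(s+d_i-d_j)/n$ whenever this number is an integer. There is one such \emph{leading} entry in each row, and they form an $n$-cycle. Hence $\det(y-A(x))$ has the form \eqref{curve}.

\begin{lemma}\label{lmatrix}
Let $\lambda\in\cB$ and let $L$ be a line bundle of degree $g-1$. For a unique type $d$, the $\CC[x]$-module $H^0(\cC_0,L)$ has a basis $m=(m_1,\ldots,m_n)^T$ with $m_i=\xi^{-d_i}(1+O(\xi))$ in a trivialization at $\infty$. We have
\begin{equation}\label{h0}
h^0(L)=\#\{(i,k):k\ge0,\ d_i+nk\le0\}.
\end{equation}
The matrix defined by $ym=A(x)m$ lies in $\mathcal M_d$ and satisfies $\det(y-A)=F$. Every such matrix arises in this way.
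\end{lemma}

\begin{proof}
In each class modulo $n$ choose a section of least pole order. The sections $x^km_i$ then realize every pole order exactly once, so they form a basis. This gives \eqref{h0} and the conditions on $A$. For large $k$,
\[
h^0(L(kn\infty))=kn-\tfrac1n\Bigl(\sum_i d_i-\tfrac12n(n+1)\Bigr).
\]
By Riemann--Roch, the condition on $\sum d_i$ is thus equivalent to $\deg L=g-1$.

Conversely, $A$ makes $\CC[x]^n$ a torsion-free module of rank one over the ring of $\cC_0$, that is, a line bundle on $\cC_0$. Give $x^km_i$ the weight $nk+d_i$. Multiplication by $x$ and $y$ raises the top weight of any element by exactly $n$ and $s$. Hence multiplication by any regular function raises it by the pole order of that function. The top weight is therefore the pole order for an extension of the bundle to $\infty$. The leading coefficients of the $m_i$ agree because the leading entries are monic.
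\end{proof}

In particular, $h^0(L)=0$ exactly when $d=d^0$. Put
\[
\cF_A(P,Q)=\tr\bigl(\adj(y-A(x))\,\adj(w-A(z))\bigr).
\]
The next statement is a version of a formula of Dubrovin \cite{dub18}, who treats curves unramified at infinity.

\begin{proposition}\label{trace}
Let $L$ have type $d^0$, matrix $A$ and real characteristic $[\varepsilon]$, and let $u_L$ be the Abel image of $L(-(g-1)\infty)$. Then
\begin{equation}\label{wp}
\bigl(\wp_{i,j}(u_L)\bigr)=-2\varkappa-H_\varepsilon=\{\cF-\cF_A\}.
\end{equation}
\end{proposition}

\begin{proof}
The first equality follows from the definition of $\sigma$. Let $L'=K_\cC\otimes L^{-1}$. By duality for the finite map $x$, the sum of $mm'/\dd x$ over its fibres is a perfect $\CC[x]$-valued pairing of $H^0(\cC_0,L)$ with $H^0(\cC_0,L')$. On sections of pole order at most $n$ its values are constants, because $mm'/\dd x$ then has pole order less than $n$. So the basis $m'_i$ dual to $m_i$ also has pole orders at most $n$.

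On an unramified fibre, duality says that $\sum_im_i(P)m'_i(Q)$ equals $\dd x$ for $P=Q$ and zero otherwise. Consequently
\[
S(P,Q)=\frac{\sum_im_i(P)m'_i(Q)}{x-z}
\]
has only a simple pole, on the diagonal and with residue one. It is thus the Szeg\H o kernel of $L$. The matrix $m(P)m'(P)^T/\dd x$ is the spectral projector $\adj(y-A)/F_y$. Hence $-S(P,Q)S(Q,P)=\Omega_{\cF_A}$. On the other hand, by \cite[Corollary 2.12]{fay73},
\begin{equation}\label{szego}
-S(P,Q)S(Q,P)=\Omega(P,Q)+\dd u(P)^TH_\varepsilon\,\dd u(Q).
\end{equation}
Now apply \eqref{kappa} and \eqref{extract}.
\end{proof}

\subsection{\underline{Cyclic curves}}
For a polynomial $f=\sum c_jx^j$ of formal degree $\ell$, the classical polars are
\[
f_{[k]}(x,z)=\sum_jc_j\binom \ell j^{-1}\sum_i\binom{\ell-k}{j-i}\binom ki x^{j-i}z^i,\qquad k=0,\ldots,\ell .
\]
For non-integer $k$ we define $f_{[k]}$ by linear interpolation.

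Let $F=y^n-f(x)$, with $f$ monic of degree $\ell=s$ and without multiple roots. Consider the set $\mathcal P$ of ordered factorizations $f=f_1\cdots f_n$ into monic polynomials with $\deg(f_1\cdots f_k)=\lfloor ks/n\rfloor$. Each gives an $n$-torsion point
\[
\sum_{k=1}^n(n-k)\sum_{f_k(e)=0}\int_\infty^{(e,0)}\dd v .
\]
We identify the factorization with the characteristic $[\varepsilon]$ of the sum of this point and $K_\infty$. Characteristics of this kind occur in the Thomae formula for cyclic curves \cite{nak97}.

\begin{theorem}\label{cyclic}
The $\theta$-constants with $\varepsilon\in\mathcal P$ are non-zero, and
\[
\varkappa=\frac12\Bigl\{n\sum_{t=1}^{n-1}y^{t-1}w^{n-1-t}f_{[ts/n]}(x,z)-\cF\Bigr\}-\frac1{2|\mathcal P|}\sum_{\varepsilon\in\mathcal P}H_\varepsilon .
\]
\end{theorem}

\begin{proof}
Let $\mathcal D_k$ be the sum of the points $(e,0)$ with $f_k(e)=0$. The bundle $L=\mathcal O(\sum(n-k)\mathcal D_k-\infty)$ has degree $\sum_{k<n}\lfloor ks/n\rfloor-1=g-1$. Its sections $\chi_k=y^k/(f_1\cdots f_k)$, $0\le k<n$, are regular on $\cC_0$ and have pole orders $1,\ldots,n$ in some order. Since these already have the sum required of a type, $L$ has type $d^0$ and the $\chi_k$ are a basis.

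Read indices modulo $n$. We have $y\chi_k=f_{k+1}\chi_{k+1}$, so the spectral projector has entries $\chi_k/(n\chi_l)$. With $f_{l,t}=f_{l+1}\cdots f_{l+t}$ this gives
\begin{equation}\label{cyc}
\cF_A=n(yw)^{n-1}+\sum_{t=1}^{n-1}y^{t-1}w^{n-1-t}\sum_{l=1}^n\frac{f(x)}{f_{l,t}(x)}f_{l,t}(z).
\end{equation}
The first term does not contribute to \eqref{bracket}.

As the factorization varies, the roots of $f_{l,t}$ run uniformly over all sets of $k=\deg f_{l,t}$ roots of $f$. The coefficient of $x^{j-i}z^i$ in $f(x)f_{l,t}(z)/f_{l,t}(x)$ is, up to the sign $(-1)^{s-j}$, a sum of $\binom{s-k}{j-i}\binom ki$ products of $s-j$ distinct roots. Hence the mean of this polynomial is $f_{[k]}$. For fixed $t$, each degree $k$ is one of the two integers adjacent to $ts/n$, and the $n$ degrees add up to $ts$. The mean of the inner sum in \eqref{cyc} is therefore $nf_{[ts/n]}$. It remains to average \eqref{wp}.
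\end{proof}

\begin{corollary}[Conjectured in \cite{bel18}]
Let $n=2$. Split the roots of $f$ into sets $\mathcal I,\mathcal J$ of $g$ and $g+1$ elements, with elementary symmetric functions $\mathsf s_k$ and $\mathsf S_k$. At the half-period $\sum_{e\in\mathcal I}\int_\infty^{(e,0)}\dd u$, for every $g$ and all $k\le j$,
\[
\wp_{k,j}=(-1)^{k+j}\sum_{l=1}^kl\,\bigl(\mathsf s_{g-k+l}\mathsf S_{g-j-l+1}+\mathsf s_{g-j-l}\mathsf S_{g-k+l+1}\bigr).
\]
Moreover, \eqref{kleinformula} holds with
\[
\Lambda_{k,j}=\frac{c_{k+j}}2\binom{2g+1}{k+j}^{-1}\sum_{l=1}^kl\left[\binom g{k-l}\binom{g+1}{j+l}+\binom{g+1}{k-l}\binom g{j+l}\right].
\]
\end{corollary}

\begin{proof}
Here $\mathcal P=\cE$ and $\cF_A=2yw+f_1(x)f_2(z)+f_2(x)f_1(z)$. By Example \ref{exhyp}, $\{\cF\}_{k,j}=0$. Both formulae are now read off from \eqref{bracket}, using \eqref{wp} and Theorem \ref{cyclic}.
\end{proof}

The curve of \cite{bel18} is $(2y)^2=4f$, and our $\Lambda$ is the matrix denoted there by $\Lambda_g/(8N_g)$.

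\subsection{\underline{Half-periods and symmetric matrices}}\label{shalf}
Call a type \emph{symmetric} if $d_i+d_{n+1-i}=n+1$, and put $d_{i,j}=d_i+d_j-n-1$. Let $J$ be the matrix with ones on the anti-diagonal and zeros elsewhere. Define
\begin{align*}
\cS_d&=\{A\in\mathcal M_d:\ AJ\text{ is symmetric}\},\\
G_d&=\{U:\ UJU^T=J,\quad n\deg(U-1)_{i,j}<d_i-d_j\}.
\end{align*}
The group $G_d$ is unipotent and acts on $\cS_d$ by conjugation. The action is free, because $\det(y-A)$ is irreducible and so the centralizer of $A$ over $\CC(x)$ is a field.

For $A\in\cS_d$ the free coefficients of $(AJ)_{i,j}$ are those of $x^k$ with $nk<s+d_{i,j}$. The Lie algebra of $G_d$ consists of the matrices $X$ with $XJ$ skew-symmetric and $n\deg(XJ)_{i,j}<d_{i,j}$. Thus, if all $s+d_{i,j}>-n$, then $\cS_d$ is a non-empty affine space and
\begin{equation}\label{dims}
\dim\cS_d=\sum_{i\le j}\Bigl\lceil\frac{s+d_{i,j}}n\Bigr\rceil,\qquad
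\dim G_d=\sum_{i<j,\ d_{i,j}>0}\Bigl\lceil\frac{d_{i,j}}n\Bigr\rceil .
\end{equation}

\begin{lemma}\label{lspin}
Let $\lambda\in\cB$. Every spin bundle has a symmetric type. The spin bundles of type $d$ correspond bijectively to the $G_d$-orbits of matrices $A\in\cS_d$ with $\det(y-A)=F$.
\end{lemma}

\begin{proof}
Let $L^2=K_\cC$. By Riemann--Roch, $k$ is a pole order of a section of $L$ on $\cC_0$ exactly when $1-k$ is not. Hence the type is symmetric.

Let $\Gamma$ be the matrix, in the basis $m$, of the pairing used in Proposition \ref{trace}. Both $\Gamma$ and $A\Gamma$ are symmetric, and $n\deg\Gamma_{i,j}\le d_{i,j}$. Equality is possible only on the anti-diagonal, whose entries are one and the same non-zero constant. After scaling, $\Gamma=(1+X)J$ with $n\deg X_{i,j}<d_i-d_j$, so that $X$ is nilpotent. In the basis $(1+X)^{-1/2}m$ the pairing has matrix $J$, and then $A\in\cS_d$.

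Conversely, for $A\in\cS_d$ the form $J$ identifies $L$ with $K_\cC\otimes L^{-1}$ on $\cC_0$. Since the degrees agree, $L^2=K_\cC$. This identification is unique up to a constant, because invertible functions on $\cC_0$ are constant. Hence two bases giving matrices in $\cS_d$ differ by a scalar and an element of $G_d$.
\end{proof}

In particular, the orbits in $\cS_{d^0}$ over $\lambda$ correspond to the non-zero even $\theta$-constants. Therefore
\begin{equation}\label{dim0}
\dim\cS_{d^0}-\dim G_{d^0}=M.
\end{equation}

\subsection{\underline{Zeros of even $\theta$-constants}}
\begin{proof}[Proof of Theorem \ref{klein}, part 1]
Clearly (b) implies (a). If (a) holds, then $\sum H_\varepsilon$ is locally holomorphic. By the heat equation, so is the form $\dd\ln\prod_\cE\theta[\varepsilon](0)$, and (b) follows. Below we write $\Sigma=(y-A)J$, so that $F=\pm\det\Sigma$.

\smallskip
1). \underline{(c) implies (b).} For $n=2$ this is classical, with $N=\binom{2g+1}g$.

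For $n=3$ the symmetric types are $(2-k,2,2+k)$ with $3\nmid k$. Suppose $2k>s$. Then $\Sigma_{1,1}=0$, and the leading entry of the first row is $\Sigma_{1,2}$, of degree $(s-k)/3$. Also $\Sigma_{1,3}=y-A_{1,1}(x)$, and $F$ lies in the ideal $(\Sigma_{1,2},\Sigma_{1,3})^2$. So the curve is singular unless $k=s$. In that case $m_1$ vanishes at $\infty$ to order $s-2=g-1$, and the characteristic is $[K_\infty]$.

For $s\le8$ all other spin bundles thus have $k\le4$, and $h^0\le1$ by \eqref{h0}. For $s=4,5,7,8$ we have $\rho=1,2,2,3$. Hence (b) holds, with $N=36,\,135,\,2079,\,8256$ respectively.

A $(4,5)$-curve is a smooth plane quintic. Let $\mathcal H$ be the class of a line. A moving divisor of degree five fails to impose independent conditions on conics, so it contains four collinear points and has class $\mathcal H-P+Q$. If its double is $K_\cC=2\mathcal H$, then $2P\sim2Q$. This forces $P=Q$, and $h^0(\mathcal H)=3$ is odd. So no even $\theta$-constant vanishes, and $N=2080$.

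\smallskip
2). \underline{A vanishing $\theta$-constant when (c) fails.} Take
\[
d=(-3,2,7)\quad(n=3,\ s\ge10),\qquad d=(-1,0,3,\ldots,n-2,n+1,n+2)\quad(n\ge4).
\]
Bundles of this type have $h^0=2$, and all $s+d_{i,j}>-n$. We show that a general $A\in\cS_d$ defines a non-singular curve.

The constant term of $\Sigma_{i,j}$ is a free parameter unless $s+d_{i,j}\le0$. The exceptional entries are constant, and they are the following:
\begin{align*}
&\Sigma_{1,1}=-1&&\text{if }s=n+3\text{ or }(n,s)=(3,10);\\
&\Sigma_{1,1}=0,\ \Sigma_{1,2}=-1&&\text{if }s=n+2;\\
&\Sigma_{1,1}=\Sigma_{1,2}=0,\ \Sigma_{2,2}=-1&&\text{if }s=n+1,\text{ where }n\ge5.
\end{align*}
Let $V$ be the space of constant symmetric matrices with these prescribed entries. The map $(x,y,A)\mapsto\Sigma$ is a submersion $\CC^2\times\cS_d\to V$.

The hypersurface $\det=0$ in $V$ is singular in codimension at least three in $V$. If no entries are prescribed, this is because its singular points are the matrices of corank at least two. If the prescribed entries lie in an invertible principal block, the Schur complement reduces the question to that case. This covers the first two lines. In the third, the block with indices $1,2,j$ has determinant $\Sigma_{1,j}^2$, and the locus $\Sigma_{1,3}=\cdots=\Sigma_{1,n}=0$ has codimension $n-2\ge3$.

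It follows that the singular locus of $\{F=0\}\subset\CC^2\times\cS_d$ does not dominate $\cS_d$. By Sard's theorem the general fibre is non-singular. We obtain $\lambda^*\in\cB$ and an even characteristic $[\varepsilon]$ of type $d$, whose $\theta$-constant vanishes at $\lambda^*$.

\smallskip
3). \underline{This characteristic belongs to $\cE$.} Suppose it does not. By parity and semicontinuity, its spin bundle has $h^0=2$ for all $\lambda$ near $\lambda^*$. By semicontinuity again, the least pole order remains at least $d_1$. These two conditions single out $d$ among the symmetric types. Thus the image of $\cS_d$ in $\CC^M$ contains an open set, and $\dim\cS_d-\dim G_d\ge M$.

Compare \eqref{dims} for $d$ and $d^0$. The numbers $d_{i,j}$, $i\le j$, have sum zero, and their residues modulo $n$ are the same for both types. Hence $\dim\cS_d=\dim\cS_{d^0}$. The numbers $d_{i,j}$ with $i<j$ and $i+j\ne n+1$ are non-zero and come in opposite pairs. So the second sum in \eqref{dims} has the same number of terms for both types. For $d^0$ every term equals one, whereas for $d$ we have $d_{n-1,n}=n+2$. Hence $\dim G_d>\dim G_{d^0}$, which contradicts \eqref{dim0}. Therefore $\varepsilon\in\cE$ and (b) fails.
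\end{proof}

\subsection{\underline{Polynomiality of the Klein basis}}\label{spoly}
We now work with the type $d^0$. Give $\lambda_{a,b}$ the weight $ns-na-sb$. Give the coefficients of $x^k$ in $(AJ)_{i,j}$ and in $(XJ)_{i,j}$, $X\in\mathrm{Lie}\,G_{d^0}$, the weights $s+d_{i,j}-nk$ and $d_{i,j}-nk$. All free coefficients have positive weight.

Let $A^0\in\cS_{d^0}$ be the matrix whose free coefficients are zero. The map $X\mapsto[X,A^0]$ is injective, since the action is free. As in the construction of Kostant's slice, choose a graded complement $Z$ to its image and put $\mathcal Z=A^0+Z$. The map
\[
\mathrm{Lie}\,G_{d^0}\times\mathcal Z\to\cS_{d^0},\qquad (X,A)\mapsto\mathrm e^XA\,\mathrm e^{-X},
\]
is homogeneous and has invertible differential at $(0,A^0)$. As the weights are positive, it is a polynomial isomorphism. By Lemma \ref{lspin} we obtain a homogeneous map
\[
\pi:\mathcal Z\simeq\CC^M\to\CC^M,\qquad A\mapsto\det(y-A),
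\]
whose general fibre consists of $N$ points, one for each $\varepsilon\in\cE$.

\begin{lemma}\label{lfinite}
The map $\pi$ is finite for $n=2$ and for $(3,4),(3,5),(3,7)$. It is not finite for $(3,8)$ and $(4,5)$.
\end{lemma}

\begin{proof}
Let $N'$ be the product of the weights of the target divided by the product of the weights of the source. We claim that $\pi$ is finite exactly when $N=N'$.

Replace each coordinate of weight $k$ on $\mathcal Z$ by the $k$-th power of a new variable, and homogenize the equations $\pi=\lambda$ for general $\lambda$. Then $N=N'$ means that the number of affine solutions, all of which are simple, equals the product of the degrees. By B\'ezout's theorem this is so if there are no solutions at infinity. Otherwise it fails, because the degrees of all irreducible components of an intersection add up to at most that product \cite[Example 12.3.1]{ful98}. The absence of solutions at infinity means $\pi^{-1}(0)=\{A^0\}$, which for a homogeneous map is equivalent to finiteness. This proves the claim.

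Let $[k]$ be the product of the positive numbers among $k,k-n,k-2n,\ldots$. With $d_{i,j}=i+j-n-1$,
\[
N'=\frac{\prod_{k=1}^n[ks]\ \prod_{i<j}[d_{i,j}]}{\prod_{i\le j}[s+d_{i,j}]} .
\]
For $n=2$ this is $[2s]/([s-1][s+1])=\binom{2g+1}g=N$. For $n=3$ and for $(4,5)$ it is, respectively,
\[
\frac{[2s][3s]}{[s-2][s-1][s][s+1][s+2]},\qquad
\frac{2\,[5][10][15][20]}{[2][3][4]^2[5]^2[6]^2[7][8]} .
\]
The resulting values are
\[
\begin{array}{c|ccccc}
(n,s)&(3,4)&(3,5)&(3,7)&(3,8)&(4,5)\\ \hline
N&36&135&2079&8256&2080\\
N'&36&135&2079&8424&2200
\end{array}
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{klein}, part 2]
By \eqref{wp}, for general $\lambda$,
\begin{equation}\label{lambdatrace}
\Lambda=\frac12\Bigl\{\frac1N\sum_{\pi(A)=\lambda}\cF_A-\cF\Bigr\}.
\end{equation}
If $\pi$ is finite, the coefficients of $\cF_A$ are integral over $\CC[\lambda]$. Their traces, and hence $\Lambda$, are then polynomial.

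By part 1 it remains to exclude $(3,8)$ and $(4,5)$. Suppose $\Lambda$ is polynomial in one of these cases. We shall deduce that $\pi$ is finite, contrary to Lemma \ref{lfinite}. Real curves will serve to exclude cancellation in \eqref{lambdatrace}.

\smallskip
1). \underline{Real curves.} The complement of $\cB$ is an irreducible hypersurface $\Delta=0$. Indeed, it is the image of the affine space $\{(x,y,\lambda):F=F_x=F_y=0\}$ under a finite projection.

Let $\mathcal U$ be the open set of real $\lambda\in\cB$ for which the real locus of $\cC$ has $g+1$ components. It is non-empty, because such Harnack curves exist for every Newton polygon \cite[Appendix]{mik00}. Their two leading coefficients can be normalized by real rescalings, since $n$ or $s$ is odd. The set $\mathcal U$ is not dense in $\mathbb R^M$, since the real locus of $y^n=x^s+1$ is connected. Its boundary therefore has dimension $M-1$ and is Zariski dense in $\{\Delta=0\}$.

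\smallskip
2). \underline{Bounds for the $\wp$-values.} Let $S_\varepsilon$ be the Szeg\H o kernel for $\varepsilon\in\cE$, and let $\wp^\varepsilon$ be the matrix \eqref{wp}. By \eqref{szego},
\begin{equation}\label{squares}
S_\varepsilon^2=\Omega_\cF-\dd u^T\wp^\varepsilon\dd u,\qquad
\sum_{\varepsilon\in\cE}S_\varepsilon^2=N\bigl(\Omega_\cF+2\,\dd u^T\Lambda\,\dd u\bigr).
\end{equation}
Fix $\lambda^*\in\partial\mathcal U$. For $\lambda$ near $\lambda^*$, the function $\xi$ is a coordinate in a disc of fixed radius, and we express all kernels in it.

On a real curve with $g+1$ real components every spin bundle is invariant under conjugation \cite{gh81}. So for $\lambda\in\mathcal U$ the series $(\xi-\xi')^2S_\varepsilon^2$ has real coefficients. Its constant term is one, so its square root is real too. Thus $S_\varepsilon^2\ge0$ for real $\xi\ne\xi'$.

By the second formula in \eqref{squares}, each $S_\varepsilon^2(\xi,\xi')$ at fixed small positive $\xi\ne\xi'$ stays bounded as $\lambda\to\lambda^*$ in $\mathcal U$. The $\dd u_i$ remain linearly independent at $\lambda^*$, having distinct orders at $\xi=0$. Evaluating the first formula at suitable $g\times g$ pairs of points, we conclude that $\wp^\varepsilon$ stays bounded.

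\smallskip
3). \underline{Bounds for the matrices.} By \eqref{squares}, the Taylor coefficients of $(\xi-\xi')S_\varepsilon$ are polynomials in $\lambda$ and $\wp^\varepsilon$. The coefficients of $1,\xi',\ldots,\xi'^{\,n-1}$ in $S_\varepsilon(P,\xi')$ form a basis $m$ as in Lemma \ref{lmatrix}. The matrix $A$ is found from $ym=Am$ by cancelling poles successively. The normalization in Lemma \ref{lspin} and the projection to $\mathcal Z$ are also polynomial operations. Hence the coordinates of the point of $\mathcal Z$ belonging to $\varepsilon$ are polynomials in $\lambda$ and $\wp^\varepsilon$.

Consider the elementary symmetric functions of the $N$ values of one coordinate. They are rational in $\lambda$, holomorphic on $\cB$ by part 1, and bounded on $\mathcal U$ near each point of $\partial\mathcal U$. By step 1 they have no pole along $\Delta=0$, so they are polynomials. Every coordinate is thus integral over $\CC[\lambda]$, and $\pi$ is finite. This is the required contradiction.
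\end{proof}

\subsection{\underline{The Klein basis of the $(3,5)$-curve}}
In the three non-hyperelliptic polynomial cases, \eqref{lambdatrace} expresses $\Lambda$ as a trace in an explicit finite extension of polynomial rings. Genus three goes back to Klein \cite{kle90}. We evaluate the trace in genus four. For $(3,7)$ we do not expand it.

\begin{proposition}
Let $F=y^3+p(x)y+q(x)$ define a $(3,5)$-curve, and form the polars of $p$ and $q$ with formal degrees $4$ and $6$. Then $\Lambda=\frac12\{\cF_{\mathrm K}-\cF\}$, where
\begin{align*}
\cF_{\mathrm K}={}&3y^2w^2+p(z)y^2+p(x)w^2-2yw\,p_{[2]}-3y\,q_{[4]}-3w\,q_{[2]}\\
&+\tfrac1{45}\bigl(26\,p(x)p(z)-8\,p_{[1]}p_{[3]}+27\,p_{[2]}^2\bigr).
\end{align*}
\end{proposition}

\begin{proof}
We have $\tr A=0$, $\tr A^2=-2p$, $\tr A^3=-3q$ and $\adj(y-A)=y^2+p+yA+A^2$. With $T_{k,l}=\tr A(x)^kA(z)^l$ this gives
\[
\cF_A=3y^2w^2+p(z)y^2+p(x)w^2-p(x)p(z)+ywT_{1,1}+yT_{1,2}+wT_{2,1}+T_{2,2}.
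\]
We need the means $\overline T_{k,l}$ over the $135$ characteristics.

\smallskip
1). \underline{Covariance.} Let $\mathcal V$ be the space of traceless $3\times3$ matrices $A=A_0+A_1x+A_2x^2$ with $AJ$ symmetric. As a representation of $\mathrm{SO}(J)$, it is the space of binary quartics with coefficients of degree at most two in $x$, and $p,q$ are the two basic invariants of the quartic.

If $p=q=0$ identically, the quartic has a triple linear factor. By Gauss's lemma and the degree bound, this factor does not depend on $x$, so all invariants of positive degree vanish at $A$. By Hilbert's criterion, the map $\mathcal V/\!/\mathrm{SO}(J)\to\{(p,q)\}$ between these $12$-dimensional varieties is finite. Its normalized trace takes invariants to polynomials in $p,q$ and commutes with the action of $\mathrm{GL}_2$ on $x$. At every $(p,q)$ it is the mean over the fibre weighted by local degrees. The local degree is generically constant on any irreducible subvariety.

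Over a $(3,5)$-curve the matrix $A_2$ is nilpotent, and it has rank two because $\deg q=5$. So $A$ is conjugate to a traceless matrix in $\cS_{d^0}$. These matrices form an affine space, so for a general curve the $135$ points have equal weights. Thus $\overline T_{k,l}$ is the normalized trace of $T_{k,l}$. By homogeneity, the Clebsch--Gordan rule and the values at $x=z$,
\begin{equation}\label{means}
\overline T_{1,1}=-2p_{[2]},\qquad \overline T_{1,2}=-3q_{[4]},\qquad
\overline T_{2,2}=\alpha\,p(x)p(z)+\beta\,p_{[1]}p_{[3]}+\gamma\,p_{[2]}^2
\end{equation}
for some constants $\alpha,\beta,\gamma$. The space of possible covariants $\overline T_{2,2}$ has dimension three, and the independence of the three written here will be visible below.

\smallskip
2). \underline{The constants.} Take $p=p_2x^2$, $q=q_3x^3$ with general $p_2,q_3$. The group $A(x)\mapsto\mu^{-1}A(\mu x)$ preserves the finite fibre and so fixes each of its points. For $A$ in a closed orbit there is therefore $X\in\mathfrak{so}(J)$ with $[X,A_k]=(k-1)A_k$. Either $A=xA_1$ (case I), or $X$ is conjugate to $\frac12\mathrm{diag}(1,0,-1)$ or to $\mathrm{diag}(1,0,-1)$. In the latter cases $A$ is conjugate to
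\[
\text{II}:\ \begin{pmatrix}-tx/2&0&ax^2\\0&tx&0\\b&0&-tx/2\end{pmatrix},\qquad
\text{III}:\ \begin{pmatrix}tx&ax^2&0\\b&-2tx&ax^2\\0&b&tx\end{pmatrix}.
\]
Here $t^3+p_2t+q_3=0$, with $ab=-p_2-\frac34t^2$ in case II and $2ab=-p_2-3t^2$ in case III. Each case is an irreducible family, so the three roots $t$ have equal weights. The means of $t,t^2,t^3,t^4$ are $0,-\frac23p_2,-q_3,\frac23p_2^2$. With $\zeta=(x-z)^2/(xz)$, averaging over $t$ gives
\[
\begin{array}{c|ccc}
&T_{1,1}/(p_2xz)&T_{1,2}/(q_3xz^2)&T_{2,2}/(p_2xz)^2\\ \hline
\text{I}&-2&-3&2\\
\text{II}&-2-\frac12\zeta&-3-\frac34\zeta&2+\frac16\zeta\\
\text{III}&-2+\zeta&-3-3\zeta&2+\frac53\zeta+\frac34\zeta^2
\end{array}
\]
For these $p,q$ we have
\[
p_{[2]}=p_2xz(1+\zeta/6),\qquad q_{[4]}=q_3xz^2(1+\zeta/5),\qquad p_{[1]}p_{[3]}=(p_2xz)^2(1+\zeta/4).
\]
The first two formulae in \eqref{means} now force the total weights of cases I, II, III to be $\frac{36}{135},\frac{96}{135},\frac3{135}$. The last column then gives $\overline T_{2,2}=(p_2xz)^2(2+\frac7{45}\zeta+\frac1{60}\zeta^2)$. Hence $(\alpha,\beta,\gamma)=\frac1{45}(71,-8,27)$, and the proposition follows from \eqref{lambdatrace}.
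\end{proof}

\begin{example}\rm
Let $p_2$ be the coefficient of $x^2$ in $p$. Together with Example \ref{ex35}, the proposition gives a genus four counterpart of both relations \eqref{weier}:
\[
\varkappa_{3,3}=-\frac{p_2}6-\frac1{270}\sum_{\varepsilon\in\cE}(H_\varepsilon)_{3,3}=-\frac{\Theta_{1334}}{2\,\Theta_{14}} .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{bea90} A.~Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. \textbf{164} (1990), 211--235.

\bibitem{bea00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{ber19} J.~Bernatska, \emph{General derivative Thomae formula for singular half-periods}, arXiv:1904.09333.

\bibitem{bel18} V.~M.~Buchstaber, V.~Z.~Enolski, D.~V.~Leykin, \emph{Multi-variable sigma-functions: old and new results}, arXiv:1810.11079.

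\bibitem{dub18} B.~Dubrovin, \emph{Algebraic spectral curves over $\mathbb Q$ and their tau-functions}, arXiv:1807.11258.

\bibitem{eee13} J.~C.~Eilbeck, K.~Eilers, V.~Z.~Enolski, \emph{Periods of second kind differentials of $(n,s)$-curves}, arXiv:1305.3201.

\bibitem{eil16} K.~Eilers, \emph{Modular form representation for periods of hyperelliptic integrals}, arXiv:1512.06765.

\bibitem{eyn18} B.~Eynard, \emph{Notes about a combinatorial expression of the fundamental second kind differential on an algebraic curve}, arXiv:1805.07247.

\bibitem{fay73} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{gh81} B.~H.~Gross, J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 157--182.

\bibitem{kle88} F.~Klein, \emph{Ueber hyperelliptische Sigmafunctionen}, Math. Ann. \textbf{32} (1888), 351--380.

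\bibitem{kle90} F.~Klein, \emph{Zur Theorie der Abel'schen Functionen}, Math. Ann. \textbf{36} (1890), 1--83.

\bibitem{ks12} D.~Korotkin, V.~Shramchenko, \emph{On higher genus Weierstrass sigma-function}, arXiv:1201.3961.

\bibitem{mik00} G.~Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. \textbf{151} (2000), 309--326.

\bibitem{nak97} A.~Nakayashiki, \emph{On the Thomae formula for $Z_N$ curves}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 987--1015.

\bibitem{nak10} A.~Nakayashiki, \emph{On algebraic expressions of sigma functions for $(n,s)$ curves}, arXiv:0803.2083.

\bibitem{nak16} A.~Nakayashiki, \emph{Tau function approach to theta functions}, Int. Math. Res. Not. (2016), no.~17, 5202--5248.

\bibitem{suz17} J.~Suzuki, \emph{Klein's fundamental 2-form of second kind for the $C_{ab}$ curves}, SIGMA \textbf{13} (2017), 017.

\end{thebibliography}

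\end{document}
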